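\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{\mathbf{E}}

\title{Zero-One Laws for Entrywise Sums and Norms of Tensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tensor train, or more generally a tree tensor network, describes a tensor $T$ with exponentially many entries using polynomially many numbers. Many statistics of $T$ are either entrywise sums $\sum_w g(T(w))$ or symmetric norms. Approximation schemes are known in special cases, such as total variation distance and counting the words accepted by an automaton, while the largest entry is NP-hard to compute. We locate the boundary between the two behaviors, assuming the nonuniform Exponential Time Hypothesis. A symmetric norm has a fully polynomial randomized approximation scheme (FPRAS) if and only if its fundamental function grows polynomially. An entrywise sum has an FPRAS if and only if $g$ satisfies a Remez-type inequality. This second law covers every $g$ that is monotone on each side of the origin, and every piecewise monotone, locally H\"older $g$. When the condition fails, a norm has no constant factor approximation and a sum has no polynomial factor approximation. The algorithms are unconditional and allow arbitrary cancellations. Both use one weighted sample of the entries, which depends on the statistic only through two integer parameters.
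\end{abstract}

\section{Introduction}

Low rank tensor formats are a standard way to store a function of many variables. A \emph{tensor train} \cite{Ose11} writes the entry at $w=(w_1,\dots,w_n)$ as a product of small matrices,
\[
T(w)=\alpha^\top A_1(w_1)A_2(w_2)\cdots A_n(w_n)\beta .
\]
The same object is known as a matrix product state or a layered weighted automaton, and it includes hidden Markov models. Replacing the path by a tree gives \emph{tree tensor networks} \cite{HK09}, which include structured probabilistic circuits.

Sums and inner products are easy to compute in these formats, but most nonlinear statistics are not. Numerical analysts compute maxima, level sets, entropies and divergences by truncated iterations or cross approximation \cite{EHL+19,LMM+21,Rit26}. These methods are efficient when the intermediate ranks stay small, which is not guaranteed.

Worst-case results concern individual statistics. Finding the extreme entry is NP-hard \cite{KGE14,SKK22}. On the other hand, if $T(w)$ counts the accepting paths of a nondeterministic automaton, then the number of nonzero entries has an FPRAS \cite{ACJR21}. Recently, Bhattacharyya, Cormode, Fu and Meel \cite{BCFM26} gave an FPRAS for $\sum_w|T(w)|$ when $T$ is the difference of two probabilistic circuits structured by the same tree. To our knowledge, no criterion was known that separates the tractable statistics from the others.

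\begin{question}[General Statistics]\label{q}
Let $T$ be given as a tree tensor network. For which functions $g:\R\to\R_{\ge0}$ can $S_g(T)=\sum_w g(T(w))$ be approximated with small relative error in polynomial time? For which symmetric norms can $\|T\|$ be so approximated?
\end{question}

We answer the second part for all symmetric norms. For the first part we give a condition that is necessary for every $g$, and sufficient for a broad class of piecewise monotone $g$.

{\bf Notation.} A tree tensor network is a rooted binary tree with $n\ge2$ leaves. A node $t$ has a set $V_t$ of leaves below it and a dimension $r_t\le r$, and the root has dimension $1$. A leaf $t$ carries vectors $a_t(\sigma)\in\Q^{r_t}$ for $\sigma\in[q]$. An internal node $t$ with children $t',t''$ carries a rational bilinear map $\Phi_t$, and $a_t(u',u'')=\Phi_t(a_{t'}(u'),a_{t''}(u''))$. The tensor is $T(w)=a_{\rm root}(w)$ for $w\in[q]^n$. All numbers are written in binary, and $N\ge n,q,r$ is the input length. An FPRAS runs in time $\poly(N,1/\eps)$ and has relative error at most $\eps$ with probability at least $3/4$. We write $\Q_B$ for the set of fractions $a/b$ with $|a|\le 2^B$ and $1\le b\le2^B$. The function or norm is fixed, and hidden constants may depend on it.

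\subsection{Our Results}

The algorithms assume that the statistic can be evaluated on explicit data. For a function, this means that $g(x)$ can be computed to relative error $\eps$ in time polynomial in $1/\eps$ and the length of $x\in\Q$. For a norm, it means the same for a vector given as a list of rational values with binary multiplicities.

The lower bounds need no such assumption. They use the following \emph{nonuniform ETH}: there is $\delta>0$ such that, for all large $m$, deciding satisfiability of 3-CNF formulas with at most $m$ variables and $m$ clauses requires circuits of size $2^{\delta m}$. By the sparsification lemma \cite{IPZ01}, the bound on the number of clauses is no restriction.

\subsubsection{A Zero-One Law for Entrywise Sums}

We use two properties of $g$. The first decides tractability. It says that $g$ cannot be small on an interval and much larger nearby.

{\bf Remez property.} There is a constant $C$ such that, for all integers $B,K\ge2$ and all $x,y,z\in\Q_B$ with $y<z$ and $|x-y|\le K(z-y)$,
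\begin{equation}\label{eq:remez}
g(x)\le (BK)^C\sup_{t\in[y,z]}g(t).
\end{equation}

{\bf Regularity.} We call $g$ \emph{piecewise monotone} if it is monotone on each component of the complement of some finite set. A \emph{zero} of $g$ is a point $z$ such that $g$ has infimum $0$ on every neighborhood of $z$. A piecewise monotone $g$ is \emph{regular} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $g$ vanishes on some open interval;
\item[(ii)] $g$ has at most one zero;
\item[(iii)] for each zero $z$ there is $\alpha>0$ such that $g(t)=O(|t-z|^\alpha)$ on a neighborhood of $z$.
\end{enumerate}
A zero inside a monotone piece forces (i). Hence every function that is monotone on each of $(-\infty,0)$ and $(0,\infty)$ is regular, whether or not it is continuous. Every piecewise monotone, locally H\"older function is regular by (iii).

\paragraph{Zero-one law (sufficient conditions):}
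\begin{theorem}\label{thm:sumalg}
If $g$ is regular and has the Remez property, then $S_g(T)$ has an FPRAS on tree tensor networks.
\end{theorem}

\paragraph{Zero-one law (necessary conditions):}
\begin{theorem}\label{thm:sumhard}
Assume nonuniform ETH, and let $g:\R\to\R_{\ge0}$ be any function without the Remez property. For every constant $c$, no randomized polynomial time algorithm approximates $S_g(T)$ within a factor $N^c$, even on tensor trains with $q=2$.
\end{theorem}

So a regular function either has an approximation scheme or has no polynomial factor approximation. Table~\ref{tab:ex} gives examples. Those on the right are NP-hard to approximate (Appendix~\ref{app:ex}).

\begin{table}[t]
\centering
\caption{Regular functions on the two sides of the law.}\label{tab:ex}
\smallskip
\begin{tabular}{ll}
\toprule
FPRAS & No polynomial factor approximation\\
\midrule
$|x|^p$ for $p>0$, and $\mathbf 1[x\ne0]$ & level set $\mathbf 1[x\ge1]$\\
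Huber, Tukey and Cauchy losses & ReLU $\max(x,0)$\\
$\max(\tau x,(\tau-1)x)$ for $0<\tau<1$ & $x$ for $x\ge0$, and $x^2$ for $x<0$\\
$1-e^{-|x|}$ & $|x|e^{-|x|}$\\
$\bigl|x\log|x|\bigr|$ & softplus $\log(1+e^x)$\\
$\min(|x|,|x-1|)$ & $e^{|x|}$\\
$1/\log(2+|x|)$ & $1/(1+x^2)$\\
\bottomrule
\end{tabular}
\end{table}

Some regularity is needed in Theorem~\ref{thm:sumalg}, as Appendix~\ref{app:ex} shows. Among piecewise monotone functions, we leave open those that have the Remez property and several zeros, one of which violates (iii). An example is $|x|\cdot\mathbf 1[x\ne1]$.

\subsubsection{A Zero-One Law for Symmetric Norms}

For norms there is no exceptional class. Take $q=2$. For each $n$, let $\|\cdot\|$ be a norm on $\R^{2^n}$ that is invariant under permutations and sign changes of the coordinates. Its \emph{fundamental function} $\phi_n(k)$ is the norm of a vector with $k$ ones and $2^n-k$ zeros.

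{\bf Growth property.} There is an integer $C\ge1$ such that, for all integers $n,K\ge2$ and $k\ge1$ with $k(Kn)^C\le2^n$,
\begin{equation}\label{eq:growth}
\phi_n\bigl(k(Kn)^C\bigr)\ge K\phi_n(k).
\end{equation}

\begin{theorem}\label{thm:norm}
If a family of symmetric norms has the growth property, then $\|T\|$ has an FPRAS on tree tensor networks. Otherwise, under nonuniform ETH, no randomized polynomial time algorithm approximates $\|T\|$ within any constant factor, even on tensor trains.
\end{theorem}

Thus tractability depends only on the values of the norm at $0/1$ vectors. Every Lorentz norm $\ell_{p,s}$ with $p<\infty$ is tractable, since $\phi_n(k)=\Theta(k^{1/p})$. So is every Orlicz norm with the $\Delta_2$ condition at zero. The sum of the $k(n)$ largest magnitudes has $\phi_n(j)=\min(j,k(n))$, so it is tractable exactly when $k(n)\ge2^n/\poly(n)$.

\subsection{Overview of our Approach and Related Work}

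\paragraph{Sampling along the tree.} We follow the bottom-up scheme of \cite{BCFM26}. Each node keeps a small weighted set of partial assignments, and a parent shrinks the product of its children's sets. That paper shrinks with $\ell_1$ Lewis weights, which preserve every linear query. Other known sparsifiers, such as those of \cite{JLLS24}, could be substituted to handle further losses under growth and Lipschitz conditions. A characterization needs more, because a tractable $g$ can jump, decrease, or vanish at several points, and a general norm is not a sum at all.

We ask for less than a sparsifier. It is enough that the final estimate is unbiased and that each step adds little variance. Vatsa and Eiers \cite{VE26} analyze a different estimator for context-free languages in this spirit. To control the variance, we set aside $L$ disjoint barycentric spanners \cite{AK08} and randomly halve what remains. Each remaining assignment is a combination of each spanner with bounded coefficients, so it carries only a small share of the sum.

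The ingredients of this step are known. Song, Woodruff and Zhong \cite{SWZ19} use bounded coefficients from maximum volume subsets to handle monotone losses without scale invariance. Peeling off $\ell_\infty$ coresets to bound sensitivities is due to Varadarajan and Xiao \cite{VX12}, and \cite{TWZ+22} applies it to $M$-estimators. Keeping a bundle of spanners and sampling the rest appears in graph sparsification \cite{Kou14}.

\paragraph{From the sample to the two laws.} Bounded coefficients only compare $|x|$ with $|y|$, which says little when $g$ has several zeros. We therefore take spanners after a polynomial lift, as in \cite{AHV04}. This lets the analysis compare $|\pi(x)|$ with $|\pi(y)|$ for any polynomial $\pi$ of bounded degree. The main step is to choose $\pi$, depending on $x$, so that the Remez property gives a comparison of $g(x)$ with $g(y)$. The algorithm never needs to know the zeros.

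For norms we use level sets, as in streaming algorithms \cite{IW05,BBC+17}. Their sizes cannot be estimated with small relative error. However, the sample errs only by a small fraction of a smoothed count, and the growth property makes such errors negligible in norm.

\paragraph{Hardness.} Prime fingerprints \cite{Fre79} give a tensor train of rank $\poly(K)$ times a polynomial in the instance size. It equals $1$ at the solutions of a Subset Sum instance and is below $1/K$ elsewhere. Any violation of \eqref{eq:remez} or \eqref{eq:growth} makes a solution visible in the statistic. Zero-one laws are also known for data streams \cite{BO10}, where the obstacle is communication rather than running time.

\section{Algorithm for General Statistics}\label{sec:alg}

Algorithm~\ref{alg} takes a degree $D\ge1$ and a number $L$ of spanners. Put
\[
R=(r+1)^D,\qquad H=\lfloor n\log_2q\rfloor,\qquad M=(n-1)(H+1),\qquad \psi_t(u)=(1,a_t(u))^{\otimes D}.
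\]
A \emph{spanner} of a finite family of vectors is a linearly independent subfamily such that every member of the family is a combination of it with coefficients in $[-2,2]$.

\begin{algorithm}[t]
\caption{Sampling the entries of a tree tensor network}\label{alg}
\begin{algorithmic}[1]
\Procedure{SampleEntries}{$T,D,L$}
\State For each leaf $t$, let $U_t\gets[q]$, with all weights equal to $1$
\For{each internal node $t$ with children $t',t''$, from the bottom up}
\State $U_t\gets U_{t'}\times U_{t''}$, with the weights multiplied
\For{$j=0\to H$}\Comment{each iteration is a \emph{round}}
\State $X\gets\{u\in U_t: u\text{ has weight }2^j\}$
\For{$\ell=1\to L$, stopping if $X=\emptyset$}
\State Let $P_\ell\subseteq X$ index a spanner of $(\psi_t(u))_{u\in X}$, and set $X\gets X\setminus P_\ell$
\EndFor
\State Split $X$ into pairs, leaving at most one element unpaired
\State Independently for each pair, delete a uniformly random member from $U_t$ and double the weight of the other
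\EndFor
\EndFor
\State \Return $U_{\rm root}$ and its weights $\omega$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We first bound the running time. All weights are powers of two. A round preserves total weight, so $U_t$ has total weight $q^{|V_t|}$ and no weight exceeds $2^H$. After round $j$, at most $RL+1$ elements have weight $2^j$, and later rounds at that node create no more of them. So each internal node ends with at most $(H+1)(RL+1)$ elements. There are $M$ rounds in all. By Lemma~\ref{lem:basic} below, the running time is $\poly(N,R,L)$.

We set $\omega(w)=0$ outside the output and write $\wh S_f=\sum_w\omega(w)f(T(w))$. The proofs omitted from this section are in Appendix~\ref{app:proofs}.

\subsection{Properties of the Sample}

A finite nonempty set $Y\subset\R$ is a \emph{$(D,K)$-cover} of $x\in\R$ if $|\pi(x)|\le K\max_{y\in Y}|\pi(y)|$ for every real polynomial $\pi$ of degree at most $D$.

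\begin{lemma}\label{lem:basic}
(I) Every coordinate of every $a_t(u)$ lies in $\Q_N$. In particular, so does every entry of $T$.
(II) A spanner $P$ of $(\psi_t(u))_{u\in X}$ can be found in time $\poly(N,R,|X|)$.
(III) For every $u\in X$ and every assignment $v$ to the leaves outside $V_t$, the set $\{T(s,v):s\in P\}$ is a $(D,2R)$-cover of $T(u,v)$.
\end{lemma}

We say that $g\ge0$ is \emph{$\kappa$-dominated} if $g(x)\le\kappa\max_{y\in Y}g(y)$ whenever $x\in\Q_N$ and $Y\subset\Q_N$ is a $(D,2R)$-cover of $x$. The next lemma is all that we need to know about the algorithm.

\begin{lemma}\label{lem:var}
Suppose that $g$ is $\kappa$-dominated, $0\le f\le g$, and $L\ge\kappa M$. Then
\[
\E[\wh S_f]=S_f(T)\qquad\text{and}\qquad \Var[\wh S_f]\le\frac{2\kappa M}{L}\,S_g(T)^2 .
\]
\end{lemma}

\subsection{Correctness for Entrywise Sums}

The Remez property bounds $g(x)$ by a supremum over an interval. Piecewise monotonicity turns this into a bound by a single value, at any point that is not too close to a zero.

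\begin{lemma}\label{lem:point}
Let $g$ be piecewise monotone with the Remez property, and suppose that it vanishes on no open interval. Then $g$ has finitely many zeros. Fix a finite nonempty set $\cZ$ containing them, and let $d(t)=\dist(t,\cZ)$. For all $B,K\ge2$ and $x,y\in\Q_B$,
\[
|x-y|\le K\,d(y)\quad\Longrightarrow\quad g(x)\le\poly(BK)\,g(y).
\]
\end{lemma}

A cover of $x$ might lie entirely near the zeros. The core lemma shows that it still contains a point where $g$ is large enough.

\begin{lemma}\label{lem:dom}
Let $g$ be regular with the Remez property. There is a constant $D$ such that the following holds for all $B,K\ge2$. If $x\in\Q_B$ and $Y\subset\Q_B$ is a $(D,K)$-cover of $x$, then $g(x)\le\poly(BK)\max_{y\in Y}g(y)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sumalg}]
Take $D$ from Lemma~\ref{lem:dom}, and apply that lemma with $B=N$ and $K=2R$. It shows that $g$ is $\kappa$-dominated for some $\kappa=\poly(N)$. Run Algorithm~\ref{alg} with $L=\lceil8\kappa M/\eps^2\rceil$. By Lemma~\ref{lem:var} with $f=g$ and Chebyshev's inequality, $|\wh S_g-S_g(T)|\le\eps S_g(T)$ with probability at least $3/4$. The sum $\wh S_g$ has polynomially many nonnegative terms, so we can evaluate it to relative error $\eps$. Rescaling $\eps$ finishes the proof.
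\end{proof}

\subsection{Correctness for Symmetric Norms}

The weights $\omega(w)$ are integers with sum $2^n$. Let $\wh T\in\R^{2^n}$ list each value $T(w)$ exactly $\omega(w)$ times. With $C$ as in \eqref{eq:growth}, put $p=C+1$ and define the smoothed threshold
\[
g_\tau(x)=\min(1,|x|/\tau)^p .
\]
Lemma~\ref{lem:var} estimates the number of entries of magnitude at least $\tau$ up to a small fraction of $S_{g_\tau}(T)$. The following claim says that the norm does not notice an error of this size.

\begin{claim}\label{cla:level}
Let $G\ge2$ be an integer and let $\eta=2^{-(p+1)}(Gn)^{-C}$. For every $\tau>0$ and every integer $0\le k\le\eta S_{g_\tau}(T)$, we have $\tau\phi_n(k)\le\|T\|/G$.
\end{claim}

Summing over the levels gives the next lemma.

\begin{lemma}\label{lem:norm}
Assume the growth property and let $0<\eps<1$. With $D=1$ and a suitable $L=\poly(N/\eps)$, we have $(1-2\eps)\|T\|\le\|\wh T\|\le(1+3\eps)\|T\|$ with probability at least $3/4$.
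\end{lemma}

The vector $\wh T$ has polynomially many distinct values, so its norm can be evaluated. This proves the first half of Theorem~\ref{thm:norm}. The second half and Theorem~\ref{thm:sumhard} are proved in Appendix~\ref{app:hard}.

\appendix

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}
\begin{proof}
(I) Let $c_i/e_i$ be the input numbers, with $e_i\ge1$. Expanding the bilinear maps writes a coordinate of $a_t(u)$ as a sum of distinct multilinear monomials in these numbers. Over the common denominator $\prod_ie_i\le2^N$, its numerator has absolute value at most $\prod_i(|c_i|+e_i)\le2^N$.

(II) This is the exchange algorithm of \cite{AK08}. Start from any basis of the span chosen from the family. If some vector has a coefficient of absolute value greater than $2$ on a basis element, exchange the two. This more than doubles the volume of the basis. The squared volume is a Gram determinant, and by (I) it is a positive rational with $\poly(N,R)$ bits. So there are $\poly(N,R)$ exchanges.

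(III) Fix $v$. By bilinearity there is a vector $b$ with $T(u,v)=\langle a_t(u),b\rangle$ for all $u$. For $0\le i\le D$,
\[
T(u,v)^i=\bigl\langle\psi_t(u),\,(0,b)^{\otimes i}\otimes(1,0)^{\otimes(D-i)}\bigr\rangle .
\]
Hence $\pi(T(u,v))$ is a linear function of $\psi_t(u)$ whenever $\deg\pi\le D$. Write $\psi_t(u)=\sum_{s\in P}\lambda_s\psi_t(s)$ with $|\lambda_s|\le2$. Then $\pi(T(u,v))=\sum_{s\in P}\lambda_s\pi(T(s,v))$, and $|P|\le R$ gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:var}}
\begin{proof}
Call a node \emph{active} if its set has been formed and its parent's has not. The leaf sets of the active nodes partition the leaves. Let $\omega_t$ be the current weight function at $t$, equal to zero outside $U_t$, and define
\[
W_f=\sum_{w\in[q]^n}f(T(w))\prod_{t\text{ active}}\omega_t(w_{V_t}).
\]
At the start $W_f=S_f(T)$, and at the end $W_f=\wh S_f$. Forming a product $U_{t'}\times U_{t''}$ does not change $W_f$.

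Consider round $j$ at node $t$, and condition on all earlier rounds. For an assignment $v$ outside $V_t$, let $\bar\omega(v)$ be the product of its weights at the other active nodes. Put $F_f(u)=\sum_v\bar\omega(v)f(T(u,v))$, so that $W_f=\sum_u\omega_t(u)F_f(u)$. The round changes $W_f$ by
\[
\Delta_f=\sum_{\text{pairs }\{u,u'\}}\pm\,2^j\bigl(F_f(u)-F_f(u')\bigr),
\]
with independent uniform signs. So $W_f$ is a martingale, which gives the expectation.

Let $X$ be the set left after the spanners are removed, and let $u\in X$. All $L$ spanners were extracted, and $u$ belonged to the family each time. By Lemma~\ref{lem:basic} and domination, $g(T(u,v))\le\kappa\sum_{s\in P_\ell}g(T(s,v))$ for every $v$ and every $\ell$. Multiply by $2^j\bar\omega(v)$ and sum over $v$ and $\ell$. The sets $P_\ell$ are disjoint and their elements have weight $2^j$, so
\begin{equation}\label{eq:light}
L\cdot2^jF_g(u)\le\kappa W_g .
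\end{equation}
Therefore, conditionally,
\[
\E[\Delta_f^2]=\sum_{\text{pairs}}4^j\bigl(F_f(u)-F_f(u')\bigr)^2
\le\sum_{u\in X}\bigl(2^jF_g(u)\bigr)^2
\le\frac{\kappa W_g}{L}\sum_{u\in X}2^jF_g(u)
\le\frac\kappa L W_g^2,
\]
where the second step uses $0\le F_f\le F_g$ and the third uses \eqref{eq:light}.

Taking $f=g$ shows that $\E[W_g^2]\le(1+\kappa/L)^iS_g(T)^2$ after $i$ rounds. Martingale increments are orthogonal, so for general $f$,
\[
\Var[\wh S_f]\le\frac\kappa L\sum_{i=0}^{M-1}\Bigl(1+\frac\kappa L\Bigr)^iS_g(T)^2
\le\bigl(e^{\kappa M/L}-1\bigr)S_g(T)^2\le\frac{2\kappa M}{L}S_g(T)^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:point}}
\begin{proof}
If $g$ is monotone near a zero, it vanishes on an interval on one side of that zero. This is excluded, so all zeros are breakpoints and there are finitely many.

Fix a finite set $\mathcal P\supseteq\cZ$ such that $g$ is monotone on each component of $\R\setminus\mathcal P$. No point of $\mathcal P\setminus\cZ$ is a zero. So there are constants $\delta,\gamma>0$ such that $g\ge\gamma$ within distance $\delta$ of $\mathcal P\setminus\cZ$. We may assume $x\ne y$, and then $d(y)>0$.

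\emph{Case 1: $y$ is within $\delta$ of $\mathcal P\setminus\cZ$.} Here $|y|$ and $d(y)$ are $O(1)$, so $|x|=O(K)$. Fix a closed interval with rational endpoints that avoids $\mathcal P$. The function $g$ is bounded on it. Applying \eqref{eq:remez} to this interval gives $g(x)\le\poly(BK)$, which suffices because $g(y)\ge\gamma$.

\emph{Case 2: otherwise.} Let $e=\dist(y,\mathcal P)$ and $A=1+\operatorname{diam}(\mathcal P)/\delta$. If a nearest point of $\mathcal P$ lies in $\cZ$, then $d(y)=e$. If not, then $e\ge\delta$ and $d(y)\le e+\operatorname{diam}(\mathcal P)$. In both cases $d(y)\le Ae$.

Put $K'=\lceil2AK\rceil$ and $\lambda=|x-y|/K'$. Then $0<\lambda\le e/2$, so $g$ is monotone on $[y-\lambda,y+\lambda]$. On one of the intervals $[y-\lambda,y]$ and $[y,y+\lambda]$, the supremum of $g$ is therefore $g(y)$. That interval has endpoints in $\Q_{O(B+\log K)}$, and $x$ is within $(K'+1)\lambda$ of its left endpoint. Now \eqref{eq:remez} gives $g(x)\le\poly(BK)g(y)$.
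\end{proof}

\subsection{Proof of Lemma~\ref{lem:dom}}
\begin{proof}
If $g$ vanishes on an open interval, then \eqref{eq:remez} forces $g=0$ on $\Q$ and there is nothing to prove. So we may use Lemma~\ref{lem:point}.

Suppose that $g$ has at most one zero. Take $\cZ=\{z\}$ containing the zeros, and take $D=1$. The polynomial $t-z$ gives some $y\in Y$ with $|x-z|\le K|y-z|$. Then $|x-y|\le(K+1)d(y)$, and Lemma~\ref{lem:point} applies.

Now let $\cZ$ be the set of zeros, with $h=|\cZ|\ge2$ and diameter $\Delta$. By (iii) there are constants $\alpha,\rho\in(0,1]$ such that distinct zeros are more than $2\rho$ apart and
\begin{equation}\label{eq:up}
g(t)=O(d(t)^\alpha)\qquad\text{when }d(t)<\rho .
\end{equation}
We also need a lower bound. Fix a rational $x_0$ with $g(x_0)>0$. If $y\in\Q_B$ and $0<d(y)<\rho$, then $|x_0-y|=O(1)$. So Lemma~\ref{lem:point} applies to $x_0$ and $y$ with dilation $O(1/d(y))$. For some constant $C_1\ge1$ it gives
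\begin{equation}\label{eq:low}
g(y)=\Omega\bigl(B^{-C_1}d(y)^{C_1}\bigr).
\end{equation}
Set $E=\lceil C_1/\alpha\rceil$ and $D=1+(h-1)E$. Note that $D\ge h$.

\emph{Case 1: $d(x)\ge\rho$.} Take $\pi(t)=\prod_{z\in\cZ}(t-z)$. Some $y\in Y$ satisfies
\[
d(x)^h\le|\pi(x)|\le K|\pi(y)|\le K\,d(y)\,(d(y)+\Delta)^{h-1}.
\]
If $d(y)<d(x)$, then $d(y)+\Delta=O(d(x))$, and so $d(x)=O(K)d(y)$. The same bound is trivial if $d(y)\ge d(x)$. Since $\Delta=O(d(x))$, we get $|x-y|\le d(x)+\Delta+d(y)=O(K)d(y)$, and Lemma~\ref{lem:point} applies.

\emph{Case 2: $s=|x-z|<\rho$ for some zero $z$.} If $s=0$, then $g(x)=0$ by \eqref{eq:up}. Otherwise take
\[
\pi(t)=(t-z)\prod_{z'\in\cZ\setminus\{z\}}(t-z')^E .
\]
We have $|\pi(x)|=\Omega(s)$, so some $y\in Y$ has $|\pi(y)|=\Omega(s/K)$. There are three possibilities for $y$.
\begin{itemize}
\item If $d(y)\ge\rho$, then $|x-y|\le s+\Delta+d(y)=O(d(y))$, and Lemma~\ref{lem:point} applies.
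\item If $|y-z|<\rho$, then $|\pi(y)|=O(d(y))$. So $|x-y|\le s+d(y)=O(K)d(y)$, and Lemma~\ref{lem:point} applies.
\item If $|y-z'|<\rho$ for a zero $z'\ne z$, then $|\pi(y)|=O(d(y)^E)$, so $d(y)=\Omega((s/K)^{1/E})$. Since $s/K<1$ and $C_1/E\le\alpha$, the bound \eqref{eq:low} gives $g(y)=\Omega(B^{-C_1}(s/K)^\alpha)$. By \eqref{eq:up}, $g(x)=O(s^\alpha)=O(B^{C_1}K^\alpha)\,g(y)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Claim~\ref{cla:level}}
\begin{proof}
We use the standard fact that a symmetric norm is monotone in the magnitudes of the coordinates. Assume $k\ge1$. Let $S=S_{g_\tau}(T)$, and let $\nu_j$ be the number of entries of magnitude at least $2^{-j}\tau$. Grouping the entries by magnitude gives
\[
S\le\sum_{j\ge0}2^{-(j-1)p}\nu_j .
\]
Since $\sum_{j\ge0}2^{-(j+1)}=1$, some $j$ has $2^{-(j-1)p}\nu_j\ge2^{-(j+1)}S$. For this $j$,
\[
2^n\ge\nu_j\ge2^{jC}\,2^{-(p+1)}S\ge2^{jC}\,2^{-(p+1)}k/\eta=k(2^jGn)^C .
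\]
So \eqref{eq:growth} applies with $K=2^jG$, and $\|T\|\ge2^{-j}\tau\phi_n(\nu_j)\ge G\tau\phi_n(k)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:norm}}
\begin{proof}
Every nonzero entry has magnitude in $[2^{-N},2^N]$. Let $\tau_i=2^{-N}(1+\eps)^i$ for $0\le i\le I$, where $I=O(N/\eps)$ is least with $\tau_I\ge2^N$. Put $\tau_{-1}=0$. Let $n_i$ and $\wh n_i$ count the coordinates of magnitude at least $\tau_i$ in $T$ and in $\wh T$.

Set $G=\lceil(I+1)/\eps\rceil$, take $\eta$ from Claim~\ref{cla:level}, and put
\[
\kappa=(2R)^p,\qquad L=\lceil8(I+1)\kappa M/\eta^2\rceil=\poly(N/\eps).
\]
The polynomial $\pi(t)=t$ shows that every $g_\tau$ is $\kappa$-dominated. Apply Lemma~\ref{lem:var} with $f=\mathbf 1[|x|\ge\tau_i]\le g_{\tau_i}$. By Chebyshev's inequality and a union bound, with probability at least $3/4$ we have $|\wh n_i-n_i|\le\eta S_{g_{\tau_i}}(T)$ for all $i$. Assume this event.

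Round each nonzero magnitude of $T$ down to a threshold and sort in decreasing order. The result is
\[
T^\circ=\sum_{i=0}^I(\tau_i-\tau_{i-1})\mathbf 1_{[n_i]},
\]
where $\mathbf 1_{[k]}$ indicates the first $k$ coordinates. It satisfies $\|T^\circ\|\le\|T\|\le(1+\eps)\|T^\circ\|$. Define $\wh T^\circ$ from $\wh T$ in the same way. Then
\[
\|T^\circ-\wh T^\circ\|\le\sum_{i=0}^I\tau_i\,\phi_n(|n_i-\wh n_i|)\le\frac{I+1}{G}\|T\|\le\eps\|T\|,
\]
where the first step is the triangle inequality and the second is Claim~\ref{cla:level}. It follows that
\[
\Bigl(\frac1{1+\eps}-\eps\Bigr)\|T\|\le\|\wh T\|\le(1+\eps)^2\|T\| .\qedhere
\]
\end{proof}

\section{Necessity of the Two Properties}\label{app:hard}

A Subset Sum instance consists of nonnegative integers $c_1,\dots,c_\ell,c_0$. A solution is a vector $w\in\{0,1\}^\ell$ with $\sum_{i\ge1}c_iw_i=c_0$. The textbook reduction \cite[Section 34.5.5]{CLRS09} maps a 3-CNF formula with at most $m$ variables and $m$ clauses to an instance with at most $4m$ items of $O(m)$ bits. We pad with zeros so that $\ell=4m$.

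\begin{lemma}\label{lem:gadget}
Given an instance and an integer $J\ge1$, we can construct a tensor train $\Psi$ on $\{0,1\}^\ell$ such that $\Psi(w)=1$ at solutions and $0\le\Psi(w)\le1/J$ elsewhere. The time is polynomial in $J$ and the length of the instance.
\end{lemma}
\begin{proof}
Let $h\ge1$ be least with $\sum_{i\ge0}c_i<2^h$. Let $\Psi(w)$ be the fraction of the first $hJ$ primes that divide $\sum_{i\ge1}c_iw_i-c_0$. This fraction is $1$ at a solution. Elsewhere the integer is nonzero and smaller than $2^h$ in absolute value, so it has fewer than $h$ prime divisors.

For one prime $p$, divisibility is computed by a product of $p\times p$ cyclic shift matrices that track the partial sum modulo $p$. The direct sum over the primes, with initial weights $1/(hJ)$, computes $\Psi$. Its rank is $\poly(hJ)$.
\end{proof}

Both reductions below end in the same way. For fixed $m$, they produce networks of length at most some $N_0\ge m$, in time $\poly(N_0)$, from the formula and from advice that depends only on $m$. The estimates in satisfiable and unsatisfiable cases are separated by a threshold. The estimates have $\poly(N_0)$ bits, so the threshold can be hardwired with $\poly(N_0)$ bits. Repeating the algorithm $\poly(m)$ times and fixing its coins gives a circuit of size $\poly(N_0)$ that is correct on every formula. So nonuniform ETH fails if $\log N_0=o(m)$ along an unbounded sequence of values of $m$.

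\subsection{Functions without the Remez Property}

Let $x,y,z$ be rationals with $y<z$ and $|x-y|\le K(z-y)$. Put $\mu=(y+z)/2$, take $\Psi$ from Lemma~\ref{lem:gadget} with $J=2K+1$, and define the tensor train
\[
T=\mu+(x-\mu)\Psi .
\]
At a solution, $T(w)=x$. Elsewhere $|T(w)-\mu|\le(K+\frac12)(z-y)/J=(z-y)/2$, so $T(w)\in[y,z]$. Hence
\begin{equation}\label{eq:gap}
S_g(T)\ge g(x)\ \text{ if a solution exists},\qquad S_g(T)\le2^\ell\sup_{[y,z]}g\ \text{ otherwise}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sumhard}]
Suppose that an $N^c$-approximation exists. For each integer $C$, choose $B,K,x,y,z$ violating \eqref{eq:remez}, and let
\[
m=\Bigl\lfloor\frac C{20}\log_2(BK)\Bigr\rfloor .
\]
As $C\to\infty$ we have $m\to\infty$, and $\log_2(BK)\le20(m+1)/C=o(m)$. Apply the construction above with $\ell=4m$. The network has length at most $N_0=\poly(mBK)=2^{o(m)}$.

By \eqref{eq:gap}, a satisfiable formula gives $S_g(T)\ge g(x)>0$. An unsatisfiable one gives
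\[
S_g(T)\le2^{4m}(BK)^{-C}g(x)\le2^{-16m}g(x).
\]
For large $C$ we have $N_0^{2c}<2^{16m}$, so the approximation separates the two cases. This contradicts nonuniform ETH.
\end{proof}

\subsection{Norms without the Growth Property}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:norm}]
Suppose that an $\alpha$-approximation exists for some integer $\alpha\ge1$. For each integer $C$, choose $n,K,k$ violating \eqref{eq:growth}. With $\Lambda=(Kn)^C$, this means that $k\Lambda\le2^n$ and $\phi_n(k\Lambda)<K\phi_n(k)$. Let $m=\lfloor\frac14\log_2\Lambda\rfloor$ and $\ell=4m$. Then $k2^\ell\le k\Lambda\le2^n$.

Take $\Psi$ from Lemma~\ref{lem:gadget} with $J=2\alpha^2K$. Read the last $n-\ell$ index bits as an integer $i\ge0$, and define
\[
T(w,i)=\Psi(w)\cdot\mathbf 1[i\le k-1].
\]
The comparison with $k-1$ is a tensor train of rank at most $2$. So $T$ is a tensor train of order $n$, and its length is at most $N_0=\poly(nK)$.

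If a solution exists, then at least $k$ entries equal $1$, and $\|T\|\ge\phi_n(k)$. If not, then at most $k\Lambda$ entries are nonzero and each is at most $1/J$. In that case
\[
\|T\|\le\phi_n(k\Lambda)/J<\phi_n(k)/(2\alpha^2).
\]
So the approximation separates the two cases. As $C\to\infty$ we have $m\to\infty$ and $\log_2(nK)\le4(m+1)/C=o(m)$. This contradicts nonuniform ETH.
\end{proof}

\section{Examples}\label{app:ex}

\paragraph{Tractable functions.} The functions in the first four rows on the left of Table~\ref{tab:ex} satisfy $g(x)\le\poly(K)g(t)$ whenever $|x|\le K|t|$ and $K\ge2$. Let $t$ be the endpoint of $[y,z]$ of larger magnitude. Then $|x-y|\le K(z-y)$ implies $|x|\le(2K+1)|t|$, which gives \eqref{eq:remez}.

Next let $F$ be a finite set. An interval of length $\lambda$ contains a point at distance at least $\lambda/(2|F|+2)$ from $F$. Since $\dist(\cdot,F)$ is $1$-Lipschitz, it has the Remez property. This covers $\min(|x|,|x-1|)$. It also covers $\bigl|x\log|x|\bigr|$: with $F=\{-1,0,1\}$, this function is $\Omega(\dist(x,F))$ on $\R$ and $O(B\dist(x,F))$ on $\Q_B$. Finally, $1/\log(2+|x|)$ lies between $\Omega(1/B)$ and $O(1)$ on $\Q_B$.

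\paragraph{NP-hard functions.} Each row of Table~\ref{tab:hard} satisfies $|x-y|\le3(z-y)$ and $g(x)\ge\theta>4^n\sup_{[y,z]}g$. By \eqref{eq:gap} with $\ell=n$, it is NP-hard to distinguish $S_g(T)\ge\theta$ from $S_g(T)<2^{-n}\theta$ on tensor trains of order $n$.

\begin{table}[h]
\centering
\caption{Explicit violations of the Remez property.}\label{tab:hard}
\smallskip
\begin{tabular}{lccc}
\toprule
$g$ & $x$ & $[y,z]$ & $\theta$\\
\midrule
$\mathbf 1[x\ge1]$, and ReLU & $1$ & $[-1,0]$ & $1$\\
$x$ for $x\ge0$, and $x^2$ for $x<0$ & $5^{-n}$ & $[-5^{-n},0]$ & $5^{-n}$\\
$|x|e^{-|x|}$ & $1$ & $[4n,8n]$ & $1/3$\\
$\log(1+e^x)$ & $1$ & $[-4n,-2n]$ & $1$\\
$e^{|x|}$ & $4n$ & $[0,2n]$ & $30^n$\\
$1/(1+x^2)$ & $0$ & $[2^n,2^{n+1}]$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Regularity cannot be dropped.} Let $g$ be the indicator of the dyadic rationals. Its supremum on every interval is $1$, so it has the Remez property. Given a Subset Sum instance, choose $h$ with $3^h>\sum_{i\ge0}c_i$. The rank two tensor train $T(w)=(\sum_{i\ge1}c_iw_i-c_0)/3^h$ is dyadic exactly at the solutions. So it is NP-hard even to decide whether $S_g(T)>0$.

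\end{document}
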